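\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prf}{\noindent{\bf Proof}\ \ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Sum Rate of Gaussian Multiterminal Source Coding\\
on Trees with Hidden Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separate encoders observe some of the variables of a Gauss-Markov tree.
A decoder must reproduce an arbitrary set of the variables, each within
its own mean-square distortion. We show that Gaussian vector
quantization followed by Slepian-Wolf binning attains the minimum sum
rate under one combinatorial condition: in the subtree spanned by the
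reproduced variables, every path between two branch points contains the
attachment point of an encoder that this scheme uses. The tree may have
any number of hidden nodes and unused helpers, and neither low distortion
nor symmetry is required. The condition is vacuous for Markov chains and
for one-factor sources. The converse rests on an extension of the
Courtade-Jiao extremal inequality from two terminals to any number. The
case in which the condition fails is left open.
\end{abstract}

\section{Introduction}

We study the distributed compression of correlated memoryless Gaussian
sources when the decoder wants several of them. The rate region is known
for two terminals \cite{WTV}. For more terminals, Tavildar, Viswanath and
Wagner \cite{TVW} found it when the sources lie in a Gauss-Markov tree
and only \emph{one} variable is reproduced, extending the solution of the
CEO problem \cite{Oohama05,PTR}. We keep their source model and let the
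reproduced set be arbitrary. The problem has four ingredients.
\begin{itemize}
\item \emph{Sources}: The variables $x_v$, $v\in V$, are zero-mean,
jointly Gaussian, and Markov with respect to a finite tree with vertex
set $V$, $|V|\ge2$. The correlation coefficient across each edge is not
$0$ or $\pm1$. After changing signs we take it to lie in $(0,1)$. The
vector $(x_v)$ is drawn independently at each of $n$ times.
\item \emph{Encoders}: For each $i$ in a nonempty set $\C E\subseteq V$,
an encoder maps $x_i^n$ to a message $C_i$ in a finite set $\C C_i$. We
write $C=(C_i)_{i\in\C E}$. Vertices outside $\C E$ are \emph{hidden}.
\item \emph{Decoder}: For each $v$ in a nonempty set $\C R\subseteq V$,
the decoder estimates $x_v^n$ from $C$. The target for the mean-square
error per sample is $d_v>\Var(x_v|x_{\C E})$.
\item \emph{Problem statement}: Find $R^*(d)$, the least $R$ such that
for every $\epsilon>0$ some code has
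$\frac1n\sum_i\log|\C C_i|\le R+\epsilon$ and errors at most
$d_v+\epsilon$. Logarithms are natural.
\end{itemize}

With three or more terminals and several distortion constraints, the sum
rate is known in special regimes. Wagner, Tavildar and Viswanath
\cite{WTV} found it for exchangeable, positively correlated sources with
equal distortions. Wang, Chen and Wu \cite{WCW} gave a semidefinite
sufficient condition for the optimality of quantization and binning,
which holds for every source at sufficiently low distortion. Yang, Zhang
and Xiong \cite{YZX} weakened that condition. Other matching conditions
are due to Oohama \cite{Oohama10}, and to Wang and Chen \cite{WC14} at
high resolution or weak dependence. Some hypothesis on the source is
needed, since lattice codes can do strictly better \cite{KP,TVW}. To our
knowledge, even Markov chains had not been settled at all distortions.

We determine $R^*(d)$ under a condition that depends only on the shape of
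the tree and on which encoders the Gaussian scheme uses. The main step is
an inequality for trees with one branch point, given in
Section~\ref{sec:spider}. For two terminals it is the inequality of
Courtade and Jiao \cite{CJ}, a case of Courtade's strong entropy power
inequality \cite{Courtade}. It involves only block mutual informations,
so copies of it can be glued together at vertices whose distortion is
unconstrained. The gluing is carried out in Section~\ref{sec:tree}.
Section~\ref{sec:open} describes what remains open.

\section{The Spider Problem}\label{sec:spider}

A \emph{spider} is a union of $k\ge2$ paths of positive length that leave
a common center and are otherwise disjoint. The paths are its
\emph{legs}, and their far ends are its \emph{feet}. This section
proceeds as follows:
\begin{itemize}
\item we recall the separation strategy (Section~\ref{sec:sep});
\item we compare an arbitrary code with it by means of a function of a
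covariance matrix (Section~\ref{sec:F});
\item we use this function to assign a number to each subtree
(Section~\ref{sec:metric});
\item we bound that number for spiders (Section~\ref{sec:spidermain}).
\end{itemize}

\subsection{Analog-Digital Separation Strategy}\label{sec:sep}

Choose $\lambda_i\ge0$ for $i\in\C E$, and let $u_i$ be
$\sqrt{\lambda_i}\,x_i$ plus independent standard Gaussian noise. Encoder
$i$ is \emph{active} if $\lambda_i>0$ and \emph{idle} otherwise. These
words always refer to $\lambda$. In a competing code an idle encoder may
send anything. Put
\[
\m K=\Cov(x_{\C E}),\quad \Lambda=\mathrm{diag}(\lambda_i),\quad
\m D=\Cov(x_V|u),\quad \m G=\Cov(x_{\C E}|u)=(\m K^{-1}+\Lambda)^{-1}.
\]
By the Berger-Tung inner bound \cite{Berger,Tung},
\begin{equation}\label{eq:sep}
R^*(d)\le R_{\rm sep}(d):=\min\Big\{\tfrac12\log\det(\m I+\m K\Lambda):
\lambda\ge0,\ D_{vv}\le d_v\text{ for all }v\in\C R\Big\}.
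\end{equation}
The objective equals $I(x_{\C E};u)$. The minimum exists because large
$\lambda$ is feasible and the objective tends to infinity with $\lambda$.

Conditioning on $u$ changes only the diagonal of the inverse covariance
matrix of $x_V$. Hence $\m D$ is again the covariance matrix of a
Gauss-Markov tree with edge correlations in $(0,1)$. Its correlation
coefficients $\rho(v,w)=D_{vw}/\sqrt{D_{vv}D_{ww}}$ multiply along paths.

\subsection{Comparing a Code with the Separation Strategy}\label{sec:F}

Fix $\lambda$. Call a code \emph{smooth} if its encoders randomize
independently, with kernels $\kappa_i(c_i|x_i^n)$ that are bounded away
from zero and have bounded derivatives of all orders. Every code is a
limit of smooth codes with the same message sets, in the sense that
$I(x_A^n;C)$ converges for all $A\subseteq V$ (Appendix~\ref{app:F}). So
fix a smooth code.

For $0\preceq\m S\preceq\m G$ put
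$\Sigma=\m S(\m I-\Lambda\m S)^{-1}$, so that
$0\preceq\Sigma\preceq\m K$. Write the $|\C E|\times n$ array of
observations as $\m X=\m M+\m W$. Here $\m M$ and $\m W$ are independent,
with i.i.d.\ zero-mean Gaussian columns of covariance $\m K-\Sigma$ and
$\Sigma$. Define
\begin{equation}\label{eq:F}
F(\m S)=\log\det(\m I+\Sigma\Lambda)-\tfrac2n I(\m X;C|\m M).
\end{equation}
Think of $\m M$ as side information supplied by a genie. Then $\m S$ is
the error covariance of the separation strategy with this side
information, and $F/2$ is the rate that the code saves over that strategy.

\begin{lemma}\label{lem:F}
The function $F$ is continuously differentiable on
$\{0\preceq\m S\preceq\m G\}$, and $F(0)=0$. Its gradient $\m Y(\m S)$ with
respect to $\ip{\m A}{\m B}=\mathrm{tr}(\m A\m B)$ has these properties.
\begin{itemize}
\item[(a)] If $\m S\preceq\m S'$, then $\m Y(\m S)\preceq\m Y(\m S')$.
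\item[(b)] If $\m S$ is block diagonal for a partition of $\C E$, so is
$\m Y(\m S)$, and each block of $\m Y(\m S)$ depends only on the same block
of $\m S$. Moreover $F(\m S)$ is the sum of the values of $F$ at the blocks
of $\m S$, each padded with zeros.
\item[(c)] The principal submatrix of $\m Y(\m S)$ on the idle encoders is
negative semidefinite.
\end{itemize}
\end{lemma}
\prf See Appendix~\ref{app:F}. \hfill$\Box$

\medskip
The ideas behind this lemma are not new. Side information that makes the
encoders independent was used systematically by Wagner and Anantharam
\cite{WA}, and (a) is a linearized form of the estimation inequality of
\cite{WCW}. Integrating (c) along $t\m S$, $0\le t\le1$, gives
\begin{equation}\label{eq:idle}
F(\m S)\le0\quad\text{if $\m S$ is supported on the idle encoders.}
\end{equation}

\subsection{The Metric Tree}\label{sec:metric}

Replace each edge $\{v,w\}$ by a segment of length $-2\log\rho(v,w)$. This
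gives a metric tree $\T$, and we extend $\rho$ to it by
$\rho(y,z)=e^{-|y-z|/2}$. A \emph{subtree} is a closed connected subset.
Its \emph{forks} are the points at which it has degree at least three. Its
\emph{branches} are the components of its complement in $\T$. The
\emph{span} of a set is the smallest subtree containing it.

For $z\in\T$ let $\m h_z=(\sqrt{D_{ii}}\,\rho(z,i))_{i\in\C E}$. Taking $z$
as the root, put $\sigma(y)=e^{|y-z|}-1$. Let $\chi_y$ agree with $\m h_z$
at the encoders whose path to $z$ contains $y$, and vanish at the others.
Then
\begin{equation}\label{eq:rep}
\m G=\m h_z\m h_z^T+\int_\T\chi_y\chi_y^T\,d\sigma(y).
\end{equation}
Indeed, if the paths from $z$ to $i$ and to $j$ part at $y$, the $(i,j)$
entry of each side is $h_z(i)h_z(j)e^{|y-z|}$.

Thus $\m G-\m h_z\m h_z^T$ is positive semidefinite and block diagonal. It
has one block for each branch $B$ of $\{z\}$, and a zero row for an encoder
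at $z$. Let $\m G^B$ be the block of $B$, padded with zeros. A branch of a
subtree is also a branch of the point at which it is attached, so we may
define
\[
H(U)=F(\m G)-\sum_{B\text{ branch of }U}F(\m G^B),\qquad
\alpha(y)=H(\{y\})=F(\m G)-F(\m G-\m h_y\m h_y^T).
\]
For a vertex $v$, the matrix $\m G-\m h_v\m h_v^T=\Cov(x_{\C E}|x_v,u)$
corresponds to the side information $x_v^n$. Therefore
\begin{equation}\label{eq:meaning}
\tfrac12H(\T)=I(x_{\C E};u)-\tfrac1nI(x_{\C E}^n;C),\qquad
\tfrac12\alpha(v)=I(x_v;u)-\tfrac1nI(x_v^n;C).
\end{equation}
Suppose two subtrees meet in a single point $y$. Their branches, counted
with multiplicity, are those of their union together with those of $\{y\}$.
Hence
\begin{equation}\label{eq:glueH}
H(U_1)+H(U_2)=H(U_1\cup U_2)+\alpha(y).
\end{equation}

\subsection{Main Result}\label{sec:spidermain}

\begin{theorem}\label{thm:spider}
Let $U\subseteq\T$ be a spider with center $z$ and feet $y_1,\dots,y_k$.
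Suppose that the point of $U$ nearest to each active encoder is a foot.
Let $g_1,\dots,g_k>0$ satisfy
\begin{equation}\label{eq:spiderhyp}
\sum_{c}g_c\,\rho(y_b,y_c)^2=1\quad(b=1,\dots,k),\qquad
\sum_c g_c\,\rho(z,y_c)^2\le1 .
\end{equation}
Then $H(U)\le\sum_b g_b\,\alpha(y_b)$.
\end{theorem}
\prf See Appendix~\ref{app:spider}. \hfill$\Box$

\medskip
When $U=\T$, the theorem and \eqref{eq:meaning} say that every code obeys
\[
\tfrac1nI(x_{\C E}^n;C)-\sum_b\tfrac{g_b}{n}I(x_{y_b}^n;C)\ \ge\
I(x_{\C E};u)-\sum_bg_bI(x_{y_b};u).
\]
For $k=2$, with encoders only at the feet, these are the supporting
hyperplanes of the Courtade-Jiao inequality. Their proof uses a doubling
argument. Ours is a monotone path argument, as in Liu and Viswanath
\cite{LV} and in Wang and Chen's proof \cite{WC19} of the two-terminal
case. What is new is the path. We shrink the covariance on a core around
the center while $k$ genies, one on each leg, move in from the feet. The
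size of the core is chosen so that every term involving an active encoder
cancels.

\section{Tree Structure and the Sum-Rate Problem}\label{sec:tree}

\subsection{Main Result}

For weights $g\ge0$ on finitely many points of $\T$, put
\[
q(y)=\sum_z g_z\,\rho(z,y)^2,\qquad y\in\T .
\]
Call a feasible point $\lambda$ of \eqref{eq:sep} \emph{stationary} if
there are weights $g\ge0$, supported on $\{v\in\C R:D_{vv}=d_v\}$, with
\begin{equation}\label{eq:kkt}
q(i)\le1\text{ for all }i\in\C E,\qquad q(i)=1\text{ for all active }i .
\end{equation}
These are the Karush-Kuhn-Tucker conditions, because the derivative of
$\log\det(\m I+\m K\Lambda)+\sum_vg_v\log D_{vv}$ in $\lambda_i$ is
$D_{ii}(1-q(i))$. Increasing all the $\lambda_i$ decreases every $D_{vv}$
at a nonzero rate, so the Mangasarian-Fromovitz qualification holds. Hence
every minimizer of \eqref{eq:sep} is stationary.

A vertex in the span of $\C R$ is \emph{live} if it is the point of that
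span nearest to some active encoder.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a minimizer of \eqref{eq:sep}, or any stationary point.
Suppose that the path between any two distinct forks of the span of $\C R$
contains a live vertex, possibly as an endpoint. Then
\[
R^*(d)=R_{\rm sep}(d)=\tfrac12\log\det(\m I+\m K\Lambda).
\]
\end{theorem}

The proof cuts $\T$ at the points where $q=1$. For a subtree $U$, let $g^U$
be obtained by moving each weight $g_z$ to the point $y$ of $U$ nearest to
$z$ and multiplying it by $\rho(z,y)^2$. This does not change $q$ on $U$.
Put
\[
\Delta(U)=\sum_{y}g^U_y\,\alpha(y)-H(U).
\]
Suppose $U_1\cap U_2=\{y\}$. The points of $U_1$ and $U_2$ nearest to any
$z$ are, in some order, $y$ and the point of $U_1\cup U_2$ nearest to $z$.
With \eqref{eq:glueH} this gives
\begin{equation}\label{eq:glue}
\Delta(U_1)+\Delta(U_2)=\Delta(U_1\cup U_2)+(q(y)-1)\,\alpha(y).
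\end{equation}
So $\Delta$ is additive across any point where $q=1$.

Given a finite set $P\subset\T$, a \emph{cell} is the closure $U$ of a
component of $\T\setminus P$, and its \emph{rim} is $U\cap P$. Rim points
are leaves of $U$, and every branch of $U$ is attached at the rim. Two
kinds of cell arise.

\begin{lemma}\label{lem:low}
Let $U$ be a cell with no active encoder off its rim. Let $S\subset U$ be a
finite set that contains the rim. Assume that the span of $S$ has at most
one fork, and that this fork, if present, belongs to $S$. If $g\ge0$ is
supported on $S$, with $q\le1$ on $S$ and $q=1$ on the rim, then
$\Delta(U)\ge0$.
\end{lemma}
\prf See Appendix~\ref{app:low}. \hfill$\Box$

\begin{lemma}\label{lem:high}
Let $g\ge0$ be supported on $V$, and let $U$ be a cell with no encoder off
its rim. If $q\ge1$ on $U$ and $q=1$ on the rim, then $\Delta(U)\ge0$.
\end{lemma}
\prf See Appendix~\ref{app:high}. \hfill$\Box$

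\medskip
Lemma~\ref{lem:low} follows from Theorem~\ref{thm:spider} by convexity.
Lemma~\ref{lem:high} uses a differential form of the recursion of
\cite{Oohama05,TVW}, run in all directions at once.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}}\ \
Take $g$ as in \eqref{eq:kkt}, and fix a smooth code. Along an edge, $q$
has the form $ae^{-s}+a'e^{s}$ with $a,a'\ge0$, so $P=\{q=1\}$ is finite.
By \eqref{eq:glue}, $\Delta(\T)$ is the sum of $\Delta(U)$ over the cells
of $P$. Off the rim of a cell, $q-1$ has constant sign.
\begin{itemize}
\item Suppose $q>1$ off the rim. By \eqref{eq:kkt} there is no encoder
there, so Lemma~\ref{lem:high} gives $\Delta(U)\ge0$.
\item Suppose $q<1$ off the rim. By \eqref{eq:kkt} there is no active
encoder there. Each rim point $y$ has $g^U_y>0$, since otherwise $q$ would
increase on entering $U$ from $y$. A fork of the span of the support of
$g^U$ lies off the rim, and three of its branches meet $\C R$. It is
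therefore a fork of the span of $\C R$.

Two such forks would be joined by a path on which $q<1$. But a live vertex
$y$, nearest to the active encoder $i$, has $q(y)=q(i)/\rho(y,i)^2\ge1$. So
by hypothesis there is at most one such fork. Apply Lemma~\ref{lem:low} to
the weights $g^U$, with $S$ their support together with that fork. It gives
$\Delta(U)\ge0$.
\end{itemize}
Thus $\Delta(\T)\ge0$. By \eqref{eq:meaning}, this reads
\begin{equation}\label{eq:extremal}
\tfrac1nI(x_{\C E}^n;C)\ \ge\ I(x_{\C E};u)+
\sum_{v}g_v\Big[\tfrac1nI(x_v^n;C)-I(x_v;u)\Big].
\end{equation}
By approximation, \eqref{eq:extremal} holds for every code. If the code has
errors at most $d_v+\epsilon$, the bracket is at least
$\frac12\log\frac{D_{vv}}{d_v+\epsilon}$, and $D_{vv}=d_v$ whenever
$g_v>0$. Letting $\epsilon\to0$ gives
$R^*(d)\ge I(x_{\C E};u)\ge R_{\rm sep}(d)$, and \eqref{eq:sep} completes
the proof. \hfill$\Box$

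\medskip
The converse uses the distortion constraints only through the bounds
$\frac1nh(x_v^n|C)\le\frac12\log(2\pi e(d_v+\epsilon))$. The sum rate is
therefore unchanged if only these weaker constraints are imposed.

\subsection{Worst-Case Property}

Apply the test channels of Section~\ref{sec:sep} to a non-Gaussian source
with the same covariance matrix. As observed in \cite{TVW}, linear
estimation gives the same errors, and $I(x_{\C E};u)$ can only decrease. So
$R_{\rm sep}(d)$ remains achievable. Under the hypothesis of
Theorem~\ref{thm:main}, the Gaussian source thus needs the largest sum rate
among all sources with its covariance matrix.

\subsection{Verifying the Condition}

The hypothesis can be read off from the support of a solution of
\eqref{eq:sep}. Often it can be checked without solving anything.

\begin{corollary}\label{cor}
We have $R^*(d)=R_{\rm sep}(d)$ in each of the following cases.
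\begin{itemize}
\item[(a)] The span of $\C R$ has at most one fork.
\item[(b)] Every path between two forks of the span of $\C R$ contains a
vertex $v\in\C E\cap\C R$ with $d_v<\Var(x_v|x_{\C E\setminus\{v\}})$.
\item[(c)] No two hidden vertices are adjacent, and all encoders are active
at some stationary point.
\end{itemize}
\end{corollary}
\prf In (a) the hypothesis of Theorem~\ref{thm:main} is vacuous. In (b) the
vertex $v$ is active at every feasible $\lambda$. In (c) every path with two
or more vertices contains an active encoder. \hfill$\Box$

\medskip
Case (a) holds at all distortions and with arbitrary trees of helpers. It
covers Markov chains, one-factor sources (those that are conditionally
independent given one hidden variable), and any three variables of any tree.
It contains the sum rates found in \cite{WTV,Oohama05,PTR}, and that of
\cite{TVW} for nondegenerate trees. Cases (b) and (c) allow any number of
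hidden forks. The observed sources then need not be Markov on any tree of
their own, as the following example shows.

\subsubsection{A Chain of Triangles}

Let $N=2m+1$ sources all be observed and reproduced, with a common
distortion $d$. Suppose that the off-diagonal entries of $\m K^{-1}$ equal
$-\beta<0$ within each triple $\{2j-1,2j,2j+1\}$ and vanish otherwise. The
correlations and partial correlations within each triple are positive. The
construction in the proof of \cite[Proposition~1]{TVW} therefore gives each
triple a hidden center, and we obtain a tree with $m$ hidden forks.

Let $t_v\in\{1,2\}$ be the number of triples containing $v$, and let
$r\in(0,1)$ solve $r=\beta d(1-r)(1+2r)$. Assume that $r^2\le\frac12$ and
that
\[
\lambda_v:=1/d+2t_v\beta r-(\m K^{-1})_{vv}>0\quad\text{for all }v .
\]
Under $(\m K^{-1}+\Lambda)^{-1}$, each triple has variances $d$ and
correlations $r$. The nonnegative weights $g_v=1-2t_vr^2/(1+2r^2)$ give
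$q=1$ at every source, so $\lambda$ is stationary. By
Corollary~\ref{cor}(c),
\[
R^*(d)=\frac12\log\frac{\det\m K}{d^{N}\,[(1-r)^2(1+2r)]^m}.
\]
At each hidden fork $q=3r/(1+2r^2)$. So the converse uses $m$ copies of
Theorem~\ref{thm:spider} when $r<\frac12$, and Lemma~\ref{lem:high} enters
when $r>\frac12$.

\section{The Remaining Case}\label{sec:open}

We have not proved that separation attains the sum rate on every tree. The
case left open is that of two forks joined by a path on which $q<1$. It
occurs, for instance, when two hidden forks are adjacent and the leaves
around them are described finely. The low-distortion result of \cite{WCW}
covers part of this case, and we know of no counterexample.

The obstacle in our proof is the second identity in \eqref{eq:cancel}
below, which relies on all pairs of legs meeting at the same point. An
analogue of Theorem~\ref{thm:spider} for subtrees with several forks,
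assuming $q\le1$ at each, would remove the condition from
Theorem~\ref{thm:main}. The rest of the argument would be unchanged. We also
make no claim about the parts of the rate region other than its minimum sum
rate.

\appendix

\section{Proof of Lemma~\ref{lem:F}}\label{app:F}

\paragraph{Smoothing.}
Let the encoders be $f_i$, and let each $\tilde x_i^n$ be a copy of $x_i^n$
that is independent of everything else. Let $C_i^\epsilon$ be uniform on
$\C C_i$ with probability $\epsilon$, and equal to
$f_i(\sqrt{1-\epsilon}\,x_i^n+\sqrt\epsilon\,\tilde x_i^n)$ otherwise. This
code is smooth. The Ornstein-Uhlenbeck semigroup is continuous in $L^2$, so
$\Pr(C^\epsilon\ne C)\to0$ as $\epsilon\to0$. The alphabets are finite, so
Fano's inequality gives $I(x_A^n;C^\epsilon)\to I(x_A^n;C)$.

\paragraph{The gradient.}
The spectral radius of $\Lambda\m S$ is at most that of $\Lambda\m G$, which
is less than one. So $\m S\mapsto\Sigma$ is smooth, with
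$d\Sigma=(\m I+\Sigma\Lambda)\,d\m S\,(\m I+\Lambda\Sigma)$. For
$\m S\succ0$ we have $\Sigma^{-1}=\m S^{-1}-\Lambda$. Hence, by continuity,
the map preserves the semidefinite order. It sends $\m G$ to $\m K$ and
respects block structure.

Let $\kappa(c|\m X)=\prod_i\kappa_i(c_i|x_i^n)$, and let
$\kappa_\Sigma(c|\m M)$ be the average of $\kappa(c|\m M+\m W)$ over $\m W$.
Define
\[
\xi=\nabla\log\kappa(C|\m X),\qquad
\hat\xi=\nabla\log\kappa_\Sigma(C|\m M)=\E[\xi|\m M,C],\qquad
\Phi=\tfrac1n\E[\hat\xi\hat\xi^T].
\]
With $\phi(t)=-t\log t$,
\[
I(\m X;C|\m M)=\sum_c\E\,\phi(\kappa_\Sigma(c|\m M))-H(C|\m X),
\]
and the last term does not depend on $\Sigma$. Move $\Sigma$ in a direction
$\m A$, and put $\C L=\frac12\sum_{i,j}A_{ij}\nabla_i\cdot\nabla_j$. By the
heat equation, applied to both $\m W$ and $\m M$, the derivative is
\[
\sum_c\E\big[\phi'(\kappa_\Sigma)\,\C L\kappa_\Sigma-\C L\phi(\kappa_\Sigma)\big]
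=\frac12\sum_{c,i,j}A_{ij}\,\E\,
\frac{\nabla_i\kappa_\Sigma\cdot\nabla_j\kappa_\Sigma}{\kappa_\Sigma}
=\frac n2\ip{\m A}{\Phi}.
\]
This is a form of de Bruijn's identity. Smoothness of the code justifies it
on the closed set $0\preceq\Sigma\preceq\m K$ and makes $\Phi$ continuous
there. The chain rule now gives
\begin{equation}\label{eq:Y}
\m Y(\m S)=\Lambda+\Lambda\Sigma\Lambda-
(\m I+\Lambda\Sigma)\,\Phi\,(\m I+\Sigma\Lambda).
\end{equation}
Also $F(0)=0$, since $\m M=\m X$ when $\Sigma=0$.

\paragraph{Proof of (a).}
Gaussian integration by parts gives $\E[\m W|\m M,C]=\Sigma\hat\xi$.
Moreover $\E[\xi|\m X,\m M]=0$. Hence the error covariance per sample in the
optimal estimation of $\xi+\Lambda\m X$ from $(\m M,C)$ is
\[
\tfrac1n\E[\xi\xi^T]+\Lambda\Sigma\Lambda-
(\m I+\Lambda\Sigma)\,\Phi\,(\m I+\Sigma\Lambda).
\]
This differs from \eqref{eq:Y} by a matrix that does not depend on $\m S$.
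If $\Sigma\preceq\Sigma'$, realize $\m M$ as $\m M'$ plus an independent
Gaussian array. Then $\m M'$ is independent of $(\m X,C)$ given $\m M$. So
the error covariance given $(\m M,C)$ is at most that given $(\m M',C)$.

\paragraph{Proof of (b) and (c).}
If $\Sigma$ is block diagonal, then given $\m M$ the observations and
messages of different blocks are independent. The law of those in a block
$A$ depends only on $\m M_A$ and $\Sigma_{AA}$. So both terms of
\eqref{eq:F} split over the blocks. The array $\hat\xi_A$ is a function of
$(\m M_A,C_A)$ with mean zero given $\m M$. Hence $\Phi$ is block diagonal,
and $\Phi_{AA}$ is determined by $\Sigma_{AA}$. Now (b) follows from
\eqref{eq:Y}. The rows of $\Lambda$ at idle encoders vanish, so on these
encoders \eqref{eq:Y} reduces to $-\Phi$. This proves (c). \hfill$\Box$

\section{Proof of Theorem~\ref{thm:spider}}\label{app:spider}

Rescaling the observations preserves Lemma~\ref{lem:F}, so assume that
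$\m h_z=\m 1$. In \eqref{eq:rep}, $\chi_y$ is then the indicator of the
encoders at or beyond $y$. Parametrize leg $b$ by $\sigma\in[0,\ell_b]$, and
write $\chi_{b,\sigma}$ for $\chi_y$ on it. Put
\[
r_b=\rho(z,y_b)^2=\frac1{1+\ell_b},\qquad \mu_b=g_br_b,\qquad
\bar\mu_b=\sum_{c\ne b}\mu_c,\qquad p=1-\sum_c\mu_c .
\]
Since $\rho(y_b,y_c)^2=r_br_c$ for $b\ne c$, the hypothesis
\eqref{eq:spiderhyp} says that
\begin{equation}\label{eq:id1}
1-g_b=r_b\bar\mu_b,\qquad p\ge0 .
\end{equation}
Define $a_b=p/(2\mu_b)$ and $\delta_b=\ell_b-a_b$. By \eqref{eq:id1},
$(1-r_b)(g_b-\bar\mu_b)=p$. Therefore
\begin{equation}\label{eq:id2}
\mu_b\delta_b=g_b(1-r_b)-\frac p2=\bar\mu_b(1-r_b)+\frac p2>0 .
\end{equation}
In particular $0\le a_b<\ell_b$. The \emph{core} is the union of the initial
segments $[0,a_b]$ of the legs.

\subsection{The Path}

For $0\le t\le1$ put $\sigma_b(t)=a_b+t\delta_b$ and
\begin{align*}
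\m Z&=\m 1\m 1^T+\sum_b\int_0^{a_b}\chi_{b,\sigma}\chi_{b,\sigma}^T\,d\sigma,
&\m G_t&=\m G-(1-t)\m Z,\\
\m n_b&=\m 1+\int_0^{a_b}\chi_{b,\sigma}\,d\sigma,
&\m P_t&=\m G-\m 1\m 1^T-\sum_b\int_0^{\sigma_b(t)}
\chi_{b,\sigma}\chi_{b,\sigma}^T\,d\sigma .
\end{align*}
Consider the Gaussian process on $\T$ that has variance $t$ at $z$ and
independent increments away from $z$, of variance $t\,d\sigma$ on the core
and $d\sigma$ elsewhere. By \eqref{eq:rep}, its covariance matrix at the
encoders is $\m G_t$. Its value at the point $\sigma_b(t)$ of leg $b$ has
variance $t(1+a_b)+t\delta_b=t/r_b$. The covariance of that value with the
values at the encoders is
\[
\m m_b(t)=t\,\m n_b+\int_{a_b}^{\sigma_b(t)}\chi_{b,\sigma}\,d\sigma .
\]
For $t>0$, conditioning on that value leaves the covariance matrix
\[
\m G_{b,t}=\m G_t-\frac{r_b}{t}\,\m m_b(t)\m m_b(t)^T,\qquad
0\preceq\m G_{b,t}\preceq\m G_t\preceq\m G .
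\]
Let $\C O_b$ be the set of encoders at or beyond the point $\sigma_b(t)$,
and $\m o_b$ its indicator. These sets are disjoint, and together they
contain every active encoder. Both $\m G_{b,t}$ and $\m P_t$ are block
diagonal for the partition $(\C O_b,\C O_b^c)$, and their $\C O_b$ blocks
are equal. Define
\[
\Gamma(t)=\Big(\sum_bg_b-1\Big)F(\m G_t)-\sum_bg_bF(\m G_{b,t})+F(\m P_t).
\]
This is continuous on $(0,1]$. At $t=1$ we have
$\sqrt{r_b}\,\m m_b(1)=\m h_{y_b}$, and $\m P_1$ is the sum of $\m G^B$ over
the branches of $U$. Hence
\[
\Gamma(1)=\sum_bg_b\,\alpha(y_b)-H(U).
\]
As $t\to0$ we have $\m m_b(t)=O(t)$. So $\m G_t$, $\m G_{b,t}$ and $\m P_t$
all tend to $\m G-\m Z$, and $\Gamma(t)\to0$. It suffices to show that
$\Gamma'(t)\ge0$ whenever no $\sigma_b(t)$ is at a vertex, which excludes
finitely many $t$.

\subsection{The Derivative}

Near such a $t$, both $\m o_b$ and
$\m w_b=\int_{a_b}^{\sigma_b(t)}(\chi_{b,\sigma}-\m o_b)\,d\sigma$ are
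constant. The vector $\m w_b$ is supported on idle encoders, and
$\m m_b(t)=t(\m n_b+\delta_b\m o_b)+\m w_b$. Therefore
\[
\frac{d}{dt}\m G_{b,t}=\m Z-r_b(\m n_b+\delta_b\m o_b)(\m n_b+\delta_b\m o_b)^T
+\frac{r_b}{t^2}\m w_b\m w_b^T,\qquad
\frac{d}{dt}\m P_t=-\sum_b\delta_b\m o_b\m o_b^T .
\]
By Lemma~\ref{lem:F}(b),
$\m o_b^T\m Y(\m P_t)\m o_b=\m o_b^T\m Y(\m G_{b,t})\m o_b$. By
Lemma~\ref{lem:F}(c), $\m w_b^T\m Y(\m G_{b,t})\m w_b\le0$. Hence
\begin{equation}\label{eq:der}
\Gamma'(t)\ge\Big(\sum_bg_b-1\Big)\ip{\m Z}{\m Y(\m G_t)}
-\sum_b\ip{\m B_b}{\m Y(\m G_{b,t})},
\end{equation}
where
\[
\m B_b=g_b\big[\m Z-r_b(\m n_b+\delta_b\m o_b)(\m n_b+\delta_b\m o_b)^T\big]
+\delta_b\m o_b\m o_b^T .
\]
We will construct matrices $\m A_b\succeq0$ such that
\begin{itemize}
\item[(i)] $\m A_b$ and $\m B_b$ have the same diagonal blocks for the
partition $(\C O_b,\C O_b^c)$;
\item[(ii)] $\Omega=\sum_b\m A_b-(\sum_bg_b-1)\m Z$ is positive
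semidefinite and supported on idle encoders.
\end{itemize}
Given these, parts (b) and (a) of Lemma~\ref{lem:F} yield
\[
\ip{\m B_b}{\m Y(\m G_{b,t})}=\ip{\m A_b}{\m Y(\m G_{b,t})}
\le\ip{\m A_b}{\m Y(\m G_t)}.
\]
Then \eqref{eq:der} and part (c) give
$\Gamma'(t)\ge-\ip{\Omega}{\m Y(\m G_t)}\ge0$, as required.

\subsection{Construction of the Matrices}

Work in the Hilbert space $\mathbb R\oplus\bigoplus_bL^2[0,a_b]$. For an
encoder $i$, let $\varphi_i$ have first coordinate $1$ and $b$-th component
$\sigma\mapsto\chi_{b,\sigma}(i)$. Let $\psi_b$ have first coordinate $1$,
$b$-th component identically $1$, and other components $0$. Then
\[
Z_{ij}=\ip{\varphi_i}{\varphi_j},\qquad n_b(i)=\ip{\varphi_i}{\psi_b},\qquad
\|\psi_b\|^2=1+a_b,\qquad \ip{\psi_b}{\psi_c}=1\ \ (b\ne c),
\]
and $\varphi_i=\psi_b$ for $i\in\C O_b$. Define
\[
T_b=I-r_b\,\psi_b\otimes\psi_b,\qquad
Q=I-\sum_b\mu_b\,\psi_b\otimes\psi_b,\qquad
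\theta_b=\sum_{c\ne b}\mu_c\psi_c .
\]
We have $T_b\succeq0$ because $r_b(1+a_b)<1$. The Gram matrix of the vectors
$\sqrt{\mu_b}\,\psi_b$ is $(\sqrt{\mu_b\mu_c})_{b,c}+\frac p2I$. Its norm is
$1-\frac p2\le1$, so $Q\succeq0$. Since $\mu_ca_c=p/2$,
\[
\ip{\theta_b}{\psi_b}=\bar\mu_b,\qquad
\ip{\theta_b}{\psi_c}=\bar\mu_b+\frac p2\ \ (c\ne b),\qquad
\|\theta_b\|^2=\bar\mu_b\Big(\bar\mu_b+\frac p2\Big).
\]
Using \eqref{eq:id1} in the last formula below, we also have
\begin{gather*}
Q\psi_b=\Big(1-\mu_b-\frac p2\Big)\psi_b-\theta_b,\qquad
g_bT_b\psi_b=\Big(g_b-\mu_b-\frac p2\Big)\psi_b,\\
T_b\theta_b=\theta_b-(1-g_b)\psi_b .
\end{gather*}
These give the two cancellations on which the proof depends:
\begin{equation}\label{eq:cancel}
T_b(\theta_b-g_b\psi_b)=-Q\psi_b,\qquad
\ip{Q\psi_b}{\psi_c}=1-\mu_b-\bar\mu_b-p=0\quad(b\ne c).
\end{equation}
Now let $\varphi_i^b=\theta_b/g_b$ for $i\in\C O_b$ and
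$\varphi_i^b=\varphi_i$ otherwise, and put
\[
(\m A_b)_{ij}=g_b\ip{\varphi_i^b}{T_b\varphi_j^b}.
\]
This matrix is positive semidefinite.

\paragraph{Proof of (i).}
For $i,j\notin\C O_b$, both entries equal $g_b[Z_{ij}-r_bn_b(i)n_b(j)]$. For
$i,j\in\C O_b$, since $1+a_b+\delta_b=1/r_b$,
\[
(\m B_b)_{ij}=g_b\big[1+a_b-1/r_b\big]+\delta_b=(1-g_b)\delta_b .
\]
By \eqref{eq:id2} and \eqref{eq:id1},
\[
(\m A_b)_{ij}=\frac{\bar\mu_b}{g_b}\Big[\bar\mu_b(1-r_b)+\frac p2\Big]
=\bar\mu_br_b\delta_b=(1-g_b)\delta_b .
\]

\paragraph{Proof of (ii).}
Since $\sum_bg_bT_b-(\sum_bg_b-1)I=Q$,
\[
\Omega_{ij}=\ip{\varphi_i}{Q\varphi_j}+
\sum_bg_b\big[\ip{\varphi_i^b}{T_b\varphi_j^b}-\ip{\varphi_i}{T_b\varphi_j}\big].
\]
On the encoders outside $\bigcup_b\C O_b$, which are idle, this is the
positive semidefinite matrix $\ip{\varphi_i}{Q\varphi_j}$. It remains to show
that $\Omega_{ij}=0$ whenever $i\in\C O_b$. We use \eqref{eq:cancel} in three
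cases.
\begin{itemize}
\item If $j\notin\bigcup_c\C O_c$, then
$\Omega_{ij}=\ip{Q\psi_b+T_b(\theta_b-g_b\psi_b)}{\varphi_j}=0$.
\item If $j\in\C O_c$ with $c\ne b$, the terms $b$ and $c$ of the sum each
equal $-\ip{Q\psi_b}{\psi_c}$. So $\Omega_{ij}=-\ip{Q\psi_b}{\psi_c}=0$.
\item If $j\in\C O_b$, then
\begin{align*}
\Omega_{ij}&=(1-g_b)\delta_b+\ip{\psi_b}{(Q-g_bT_b)\psi_b}
=(1-g_b)\delta_b-\ip{\psi_b}{T_b\theta_b}\\
&=(1-g_b)(1+a_b+\delta_b)-\bar\mu_b=0 ,
\end{align*}
where the last step is \eqref{eq:id1}.
\end{itemize}
This completes the proof. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:low}}\label{app:low}

We use induction on the number of points of $S$ off the rim. The weights
allowed by the lemma form a compact polytope in $\mathbb R^S$, and
$\Delta(U)$ is affine in $g$. So we may assume that $g$ is an extreme point.

Suppose first that $q(y)=1$ at some $y\in S$ off the rim. Cutting at $y$
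divides $U$ into cells $U_j$ that have $y$ on their rims. There is just one
such cell if $y$ is a leaf of $\T$. By \eqref{eq:glue},
$\Delta(U)=\sum_j\Delta(U_j)$. Each triple $(U_j,\,S\cap U_j,\,g^{U_j})$
satisfies the hypotheses and has fewer points of $S$ off the rim, so
$\Delta(U_j)\ge0$.

Now suppose that $q<1$ at all points of $S$ off the rim. This includes the
base case of the induction. We claim that $g_y>0$ at each rim point $y$.
This is clear if $S=\{y\}$. Otherwise let $y'$ be the nearest other point of
$S$. Since $y$ is a leaf of the span of $S$ and any fork lies in $S$, all
paths from $y$ to the rest of $S$ pass through $y'$. So $g_y=0$ would give
$q(y)=\rho(y,y')^2q(y')<1$, which is false.

At an extreme point at least $|S|$ constraints are tight. The only
candidates are the equalities on the rim and the constraints $g_y\ge0$ off
the rim. Hence $g$ is supported exactly on the rim. Let $k$ be the number of
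rim points.

If $k=0$, then $U=\T$, all encoders are idle, and $\Delta(U)=-F(\m G)\ge0$
by \eqref{eq:idle}. Otherwise let $U'$ be the span of the rim. Its branches
are those of $U$, together with branches that lie in $U$ and miss the rim.
The latter contain only idle encoders, so $H(U)\le H(U')$ by
\eqref{eq:idle}. It remains to show that $H(U')\le\sum_yg_y\alpha(y)$.
\begin{itemize}
\item If $k=1$, then $U'=\{y\}$ and $g_y=1$, so equality holds.
\item If $k=2$, then $U'$ is a spider centered at any of its interior points
$z$. We have $q(z)\le1$ because $q$ is convex along $U'$.
\item If $k\ge3$, then $U'$ is a spider whose center $z$ is the fork in $S$,
so $q(z)\le1$.
\end{itemize}
In the last two cases the feet are the rim points, and the point of $U'$
nearest to any active encoder is one of them. So Theorem~\ref{thm:spider}
applies. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:high}}\label{app:high}

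For a branch $B$ of a point $y$, let $\m h_y^B$ be $\m h_y$ with its entries
outside $B$ set to zero. Put $\eta^B=(\m h_y^B)^T\m Y(\m G^B)\m h_y^B$, and
let $q_B$ be the part of $q(y)$ due to the weights in $B$. If there is no
encoder at $y$, parts (a) and (b) of Lemma~\ref{lem:F} give
\begin{equation}\label{eq:stam}
\alpha(y)=\int_0^1\m h_y^T\m Y(\m G-t\m h_y\m h_y^T)\m h_y\,dt\ \ge\
\sum_B\eta^B .
\end{equation}

\subsection{One Segment}

Divide $U$ into segments at the vertices of the tree, and parametrize one of
them by arc length $s\in[0,\ell]$. The encoders and the weights fall into
those at or beyond the end $\ell$, marked $+$, and those at or beyond the
end $0$, marked $-$. Define $\m h^\pm(s)$, $\m G^\pm(s)$, $\eta^\pm(s)$ and
$q^\pm(s)$ by the two branches of the point $s$, and by continuity at the
ends. Then $\m h^\pm(s)=e^{\pm s/2}\m h^\pm(0)$ and
$q^\pm(s)=e^{\pm s}q^\pm(0)$, and
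\[
\frac{d}{ds}F(\m G^\pm)=\mp\eta^\pm,\qquad \alpha'=\eta^+-\eta^-,\qquad
H([0,\ell])=\alpha(0)+\int_0^\ell\eta^+\,ds .
\]
The function $\pi=q^-/q$ is nonincreasing. Write
$\eta^+=\pi\eta^++(1-\pi)(\eta^-+\alpha')$ and integrate the $\alpha'$ term
by parts. By \eqref{eq:stam}, $\pi'\alpha\le\pi'(\eta^++\eta^-)$, so
\begin{equation}\label{eq:seg}
H([0,\ell])\le\pi(0)\alpha(0)+(1-\pi(\ell))\alpha(\ell)
+\int_0^\ell(\pi+\pi')\eta^+ds+\int_0^\ell(1-\pi+\pi')\eta^-ds .
\end{equation}
Put $\omega^\pm=(1-1/q)\,q^\mp\ge0$. Then
$(e^s\omega^+)'=-e^s(\pi+\pi')$. Since $\m G^+(s)$ decreases with $s$,
Lemma~\ref{lem:F}(a) shows that $e^{-s}\eta^+(s)$ is nonincreasing.
Integrating by parts again,
\[
\int_0^\ell(\pi+\pi')\eta^+ds
=-\big[\omega^+\eta^+\big]_0^\ell+\int_0^\ell e^s\omega^+\,d(e^{-s}\eta^+)
\le-\big[\omega^+\eta^+\big]_0^\ell .
\]
By symmetry, the last integral in \eqref{eq:seg} is at most
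$[\omega^-\eta^-]_0^\ell$. So $H([0,\ell])$ is at most a sum of two end
terms. The term at an end $y$, where the segment enters the branch $B$, is
\[
e(y,B)=\frac{q-q_B}{q}\,\alpha(y)+\Big(1-\frac1q\Big)
\Big[(q-q_B)\eta^B-q_B\sum_{B'\ne B}\eta^{B'}\Big],\qquad q=q(y).
\]
Off the rim this expression follows from Lemma~\ref{lem:F}(b), because there
is no encoder at $y$. On the rim the factor $1-1/q$ vanishes.

\subsection{Summing over the Segments}

By \eqref{eq:glueH},
\[
H(U)\le\sum_y\Big[\sum_Be(y,B)-(\deg y-1)\,\alpha(y)\Big].
\]
Here $y$ runs over the ends of the segments, and $B$ runs over the $\deg y$
branches of $y$ that meet $U$. At a rim point the bracket is
$(1-q_B)\alpha(y)=g^U_y\alpha(y)$. At any other point every branch meets
$U$, so $\sum_Bq_B=q-g_y$ and $g^U_y=g_y$. By \eqref{eq:stam} and $q\ge1$,
the bracket is then
\[
\frac{g_y}{q}\,\alpha(y)+\Big(1-\frac1q\Big)g_y\sum_B\eta^B\ \le\
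g_y\,\alpha(y).
\]
Hence $H(U)\le\sum_yg^U_y\alpha(y)$. \hfill$\Box$

\end{document}
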